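\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf x}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\dil}{\mathfrak d}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Nonlinear parabolic equations on polyhedral networks]{Well posedness of fully nonlinear parabolic equations on polyhedral networks of any dimension with local time Kirchhoff conditions}
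\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a comparison principle, and the existence of a unique viscosity solution, for uniformly parabolic Bellman--Isaacs equations on a polyhedral network of arbitrary dimension. The equations on different sheets are unrelated. They are coupled on the faces of codimension one by nonlinear local time Kirchhoff conditions, and the network may have corners of every codimension. When the Kirchhoff conditions involve only normal derivatives in space, no relation between the coefficients and the geometry is needed. Oblique derivatives are allowed under a condition of completely-$\mathcal S$ type. As an application, we show that the martingale problem for interacting Walsh spiders, with spinning measures depending on their positions and on their total local time, is well posed. At the corners, the doubling of variables is replaced by a blow-up, a Liouville theorem and a sliding argument.
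\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a horizon $T>0$ and a network $\cN$ of dimension $d\ge1$, that is, a finite union of convex $d$-dimensional polyhedra $P_i$, the \emph{sheets}, glued along common faces. Any number of sheets may meet along a \emph{facet} $\Sigma_j$, a face of dimension $d-1$. The facets meet in turn along \emph{corners} of dimension $d-2,\dots,0$. We study the following system for a function $u(t,x,l)$ on $(0,T]\times\cN\times\R$, whose restriction to $P_i$ is written $u_i$:
\begin{equation}\label{eq:main}
\begin{cases}
\displaystyle\sup_{\omega_1}\inf_{\omega_2}\Big\{-\partial_tu_i-\Tr(a_i^\omega D^2u_i)-b_i^\omega\cdot Du_i+c_i^\omega u-f_i^\omega\Big\}=0,& x\in P_i,\\[1mm]
\text{\it Local time Kirchhoff condition:}\\
\displaystyle\sup_{\omega_1}\inf_{\omega_2}\Big\{-\partial_lu-\sum_{i:\,P_i\supset\Sigma_j}\gamma_{ij}^\omega\cdot Du_i+\tilde c_j^\omega u-\tilde f_j^\omega\Big\}=0,& x\in\Sigma_j,\\
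u(T,x,l)=g(x,l).
\end{cases}
\end{equation}
All coefficients depend on $(t,x,l)$ and on a pair of controls $\omega=(\omega_1,\omega_2)$, which ranges over an arbitrary product set. The standard choice is $\gamma_{ij}=\alpha_{ij}n_{ij}$, where $\alpha_{ij}>0$ and $n_{ij}$ is the unit normal to $\Sigma_j$ pointing into $P_i$. When nothing depends on $l$, the condition on $\Sigma_j$ is an ordinary Kirchhoff condition.

The motivation comes from Walsh's spider. Martinez and Ohavi \cite{MO} introduced the local time Kirchhoff condition and solved the linear problem on a star, where $d=1$. They used this result in \cite{MO2} to prove uniqueness in law for a spider whose spinning measure $(\alpha_i)$ depends on its own local time $l$ at the vertex. Controlling such a process leads to a Bellman equation \cite{Oh1,Oh2}. As soon as several spiders interact, the state space is a product of stars. This is a network of dimension $d\ge2$, and its corners are the configurations in which at least two spiders are at their vertices. Corners also appear in queueing models, and for diffusions whose coefficients jump across several hyperplanes. In general they can be reached by the process, and solutions need not be Lipschitz continuous there. The question is whether the equations on the sheets and facets still determine the solution.

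\medskip

For $d=1$, the classical solvability of linear systems is due to von Below \cite{vB}. Ohavi \cite{Oh1,Oh2} obtained comparison theorems for continuous viscosity solutions of nondegenerate Bellman equations on a star. Barles, Ley and Topp \cite{BLT} proved a strong comparison principle for stationary semilinear equations which may degenerate. Junctions of higher dimension were studied by Lions and Souganidis \cite{LS} and by Imbert and Nguyen \cite{IN}, with second order terms that vanish on the junction. The monograph \cite{BC} gives an account of this theory and of first order equations on stratified spaces.

For nonlinear second order equations with corners, the closest result is that of Dupuis and Ishii \cite{DI}. It concerns oblique derivative problems on a single sheet. It allows degenerate equations, but rests on a special test function, and for this reason requires more than the completely-$\mathcal S$ condition on the directions of reflection; see the discussion in \cite{CK2}. More is known in the linear case. Diffusions on open books were constructed in \cite{FW}, and Brownian motion on Euclidean complexes in \cite{BK}. Uniqueness in law in the presence of corners of any codimension was proved in \cite{TW,DW} for reflected Brownian motion and in \cite{BP} for piecewise constant diffusion matrices. Variable coefficients with isolated corners are treated in \cite{CK2}. These uniqueness proofs use spectral or ergodic properties of linear transition kernels.

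\medskip

We prove that \eqref{eq:main} satisfies the comparison principle between semicontinuous sub- and supersolutions, and is well posed, in every dimension (Theorems \ref{th:comp} and \ref{th:wp}). The coefficients are assumed Lipschitz and uniformly elliptic, and no convexity is required. For the standard Kirchhoff condition there is no further assumption on the angles, on the number of sheets, on the weights $\alpha_{ij}$ or on the jumps of the matrices $a_i$. For oblique vectors $\gamma_{ij}$ we assume a condition which, in an orthant, is the completely-$\mathcal S$ condition. To our knowledge, no comparison principle was available for nondegenerate second order equations on branching networks with corners. Theorem \ref{th:mp} and Corollary \ref{cor:BP} give applications to interacting spiders and to the problem of \cite{BP}.

The proof is an induction on the codimension of a point where a subsolution $u$ touches a supersolution $v$. Suppose that this point lies on a corner $S$, and that $u=v=0$ there. We first show that, after blow-up, the pair $(u,v)$ stays ordered under all translations along $S$ and in the variables $t$ and $l$. We then consider the functions $\lambda(v-u)-u$. By induction they are supersolutions of an extremal problem away from $S$, with an error that does not depend on $\lambda>0$. For large $\lambda$ they lie above a barrier. We show that, by passing to a smaller scale, $\lambda$ can be reduced by a fixed factor without losing this property. Thus $\lambda$ tends to zero, and this is incompatible with the viscosity inequalities on $S$.

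Several ingredients have earlier models. The improvement from scale to scale is in the spirit of the boundary Harnack principle and of the treatment of isolated discontinuities in \cite{CEF,Saf}. Tangential regularization and the reduction to one-dimensional slopes come from \cite{LS,BC}. The use of differences of translates is classical \cite{CC}. The integration in $l$ in Lemma \ref{lem:growth} follows an idea used for nonlocal parabolic equations in \cite{Sil}.

Section \ref{sec:results} contains the definitions and the statements. Section \ref{sec:barriers} constructs the barriers and treats the facets. Section \ref{sec:cones} studies the blow-up limits. The main results are proved in Section \ref{sec:proof}, and the probabilistic applications in Section \ref{sec:mp}.

\section{Notations and main results}\label{sec:results}

\subsection{Notations and definitions}

A \emph{network} is the union $\cN\subset\R^m$ of a finite family of closed convex polyhedra, possibly unbounded, called \emph{cells}. Every face of a cell is a cell, two cells are disjoint or meet along a common face, and all maximal cells have dimension $d$. We also require that any two sheets containing a cell $S$ can be joined by a chain of sheets in which consecutive ones share a facet containing $S$.

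We write $\Sigma$ for the union of the facets, $\cK$ for the union of the cells of dimension at most $d-2$, and $S^\circ$, $\partial S$ for the relative interior and boundary of $S$. The \emph{codimension} of $S$, and of the points of $S^\circ$, is $d-\dim S$. Disjoint cells are at positive distance. For intersecting cells, Hoffman's inequality \cite{Hof} gives
\begin{equation}\label{eq:hoffman}
\dist(x,S\cap S')\le C\big(\dist(x,S)+\dist(x,S')\big).
\end{equation}

We set $\X=(t,x,l)$, $\wh E=\R\times E\times\R$ for $E\subset\cN$, and
$$\dil_r\X=(r^2t,rx,rl),\qquad \|\X\|=|t|^{1/2}+|x|+|l|,\qquad Q_r=\{\|\X\|\le r\}.$$
Near a point $x_0\in S^\circ$, the network coincides with $x_0+\cC_S$, where $\cC_S$ is its tangent cone. This holds in any ball centred at $x_0$ that meets only cells containing $S$. In $\cC_S$ we write $x=\xi+z$, with $\xi$ parallel and $z$ orthogonal to $S$. We call $y=(t,\xi,l)$ the \emph{tangential variable}. When $S$ is a facet we identify $z$, on each sheet, with the number $|z|$.

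The symbols $D$ and $D^2$ denote derivatives in $x$ along a sheet. The symmetric matrices $a_i^\omega$ act on the direction space of $P_i$, which contains the vectors $b_i^\omega$ and $\gamma_{ij}^\omega$. Put
$$L_i^\omega\phi=\partial_t\phi_i+\Tr(a_i^\omega D^2\phi_i)+b_i^\omega\cdot D\phi_i,\qquad B_j^\omega\phi=\partial_l\phi+\sum_{i:\,P_i\supset\Sigma_j}\gamma_{ij}^\omega\cdot D\phi_i,$$
and let $F_i[u]$ and $G_j[u]$ be the left-hand sides of the two equations in \eqref{eq:main}. An inequality written for $L\phi$, $B\phi$, $F[\phi]$ or $G[\phi]$ is meant for all indices and controls, at the points of the corresponding sheets or facets outside $\wh\cK$.

\begin{Definition}\label{def:test}
A test function is a locally Lipschitz function $\phi$ on an open subset of $\wh\cN$ whose restriction to each $\wh P_i\setminus\wh\cK$ is $C^2$. It is regular if its restriction to each $\wh P_i$ is $C^2$. Given $\kappa\in\R$, we say that one of the relations on the left holds at $\X$ if, for some $\delta>0$, the inequalities on the right hold near $\X$:
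\begin{align*}
\cE\phi>\kappa&:\qquad F[\phi]\ge\kappa+\delta(1+|D^2\phi|),&G[\phi]&\ge\kappa+\delta;\\
\cE\phi<\kappa&:\qquad F[\phi]\le\kappa-\delta(1+|D^2\phi|),&G[\phi]&\le\kappa-\delta;\\
\cM\phi>\kappa&:\qquad L\phi\ge\kappa+\delta(1+|D^2\phi|),&B\phi&\ge\kappa+\delta.
\end{align*}
\end{Definition}

\begin{Definition}\label{def:visc}
Let $u<+\infty$ be upper semicontinuous and let $v,W>-\infty$ be lower semicontinuous. We write
\begin{itemize}
\item $\cE u\le\kappa$ if no test function $\phi$ touches $u$ from above at a point where $\cE\phi>\kappa$;
\item $\cE v\ge\kappa$ if no test function $\phi$ touches $v$ from below at a point where $\cE\phi<\kappa$;
\item $\cM W\le\kappa$ if no test function $\phi$ touches $W$ from below at a point where $\cM\phi>\kappa$.
\end{itemize}
For $\kappa=0$, the first two relations define subsolutions and supersolutions. A solution is a continuous function which is both.
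\end{Definition}

For a regular test function, and hence at every point outside $\wh\cK$, the subsolution condition is the usual one \cite{CIL,LS}: the least of the numbers $F_i[\phi](\X)$ and $G_j[\phi](\X)$, over the sheets and facets containing $x$, is nonpositive. We also admit test functions such as the distance to a corner, because a general network carries few regular ones. Proposition \ref{prop:regular} compares the two choices.

Thanks to the term $\delta|D^2\phi|$, the relations of Definition \ref{def:test} persist under uniformly small perturbations of the coefficients and $C^2$-small perturbations of $\phi$. Hence contacts can be made strict by means of $|\X-\X_0|^4$. For the same reason, the usual proofs show that the viscosity inequalities pass to relaxed limits, and that the upper envelope of a locally bounded supremum of subsolutions is a subsolution.

\subsection{Assumptions and main results}

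We assume that, for some constants $0<\nu<\Lambda$, the data satisfy the following.
$$\textbf{Assumption }(\mathcal H)$$
\noindent a) All coefficients are bounded by $\Lambda$ and $\Lambda$-Lipschitz in $\X$, and $c_i^\omega,\tilde c_j^\omega\ge0$.

\noindent b) Ellipticity: $a_i^\omega\ge\nu\,\mathrm{Id}$ and $\gamma_{ij}^\omega\cdot n_{ij}\ge\nu$.

\noindent c) One of the following two conditions holds.
\begin{itemize}
\item[(N)] Every $\gamma_{ij}^\omega$ is a multiple of $n_{ij}$.
\item[(S)] For every cell $S\subset\cK$ and every $\X_0\in\wh S$, there is a continuous function $\pi=\pi(z)$ on $\cC_S$, linear on each sheet, such that $\pi\ge\nu|z|$, $|D\pi|\le1$, and $\sum_i\gamma_{ij}^\omega(\X_0)\cdot D\pi_i\ge\nu$ for all $\omega$ and all $\Sigma_j\supset S$.
\end{itemize}
For a facet we set $\pi=|z|$. We may assume $\nu\le1$.

\begin{Theorem}[Comparison]\label{th:comp}
Assume $(\mathcal H)$. Let $u$ be upper semicontinuous and $v$ lower semicontinuous, both bounded on $(0,T]\times\cN\times\R$. Suppose that, for $t<T$, $u$ is a subsolution and $v$ a supersolution. If $u\le v$ at $t=T$, then $u\le v$ everywhere.
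\end{Theorem}

\begin{Theorem}[Well posedness]\label{th:wp}
Assume $(\mathcal H)$. For every bounded uniformly continuous $g$, the system \eqref{eq:main} has a unique bounded continuous viscosity solution.
\end{Theorem}

By uniqueness, the solution does not depend on $l$ if the data do not. Both theorems follow from a local statement.

\begin{Theorem}[Linearization]\label{th:lin}
Assume $(\mathcal H)$ and $c_i^\omega=\tilde c_j^\omega=0$. If $\cE u\le\kappa_1$ and $\cE v\ge\kappa_2$ in an open subset of $\wh\cN$, then $\cM(v-u)\le\kappa_1-\kappa_2$ in that set.
\end{Theorem}

Under (S), these are results on viscosity solutions in the usual sense.

\begin{Proposition}\label{prop:regular}
Assume $(\mathcal H)$ with \emph{(S)}. The classes of bounded sub- and supersolutions do not change if only regular test functions are used.
\end{Proposition}

\begin{Remark}
Let $\cN=\R_+^d$, and let the directions of reflection be the columns of a constant matrix $R$. Then (S) says that $R^{T}$, or equivalently $R$, is completely-$\mathcal S$ \cite{RW}. Comparison for solutions in the usual sense can fail without it. In the quadrant, take the directions $(1,-1)$ and $(-1,1)$, with no zero order or free terms. Then $B_1+B_2=2\partial_l$ at the vertex. For $t_0<T$, the indicator of $\{t_0\}\times\{0\}\times\R$ is therefore a subsolution, while $0$ is a supersolution.
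\end{Remark}

Suppose finally that there are no controls and no zero order or free terms. A solution of the \emph{martingale problem} from $(t_0,x_0,l_0)$ is a law on the continuous paths $(x(s),\tau_i(s),\ell_j(s))_{s\ge t_0}$ with the following properties:
\begin{itemize}
\item $x(t_0)=x_0$ and $x(s)\in\cN$;
\item $\tau_i$ and $\ell_j$ are nondecreasing and start from $0$, and $\sum_i\tau_i(s)=s-t_0$;
\item $d\tau_i$ is carried by $\{x\in P_i\}$, and $d\ell_j$ by $\{x\in\Sigma_j\}$;
\item with $l=l_0+\sum_j\ell_j$ and $\mathbf X_s=(s,x(s),l(s))$, the following process is a local martingale for every regular test function $\phi$ on $\wh\cN$:
\end{itemize}
\begin{equation}\label{eq:mart}
\phi(\mathbf X_s)-\sum_i\int_{t_0}^sL_i\phi(\mathbf X)\,d\tau_i-\sum_j\int_{t_0}^sB_j\phi(\mathbf X)\,d\ell_j.
\end{equation}

\begin{Theorem}\label{th:mp}
Assume $(\mathcal H)$ with \emph{(S)}. The martingale problem has a solution from every point, and the law of $(x,l)$ is unique. The solution of \eqref{eq:main} is given by $u(t_0,x_0,l_0)=\mathbb E[g(x(T),l(T))]$.
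\end{Theorem}

For $d$ interacting spiders, $\cN$ is a product of $d$ stars. On a facet one spider is at its vertex, and $\gamma_{ij}=\alpha_{ij}n_{ij}$, where $(\alpha_{ij})_i$ is its spinning measure. Condition (S) holds with $\pi$ a multiple of the sum of the radial coordinates that vanish on $S$. So Theorem \ref{th:mp} applies to spiders with correlated noises, whose coefficients and spinning measures depend on time, on all the positions and on the total local time. The case $d=1$ is that of \cite{MO2}.

The same proof extends the theorem of Bass and Pardoux \cite{BP} from piecewise constant to piecewise Lipschitz coefficients. A single hyperplane is treated in \cite{Gao}.

\begin{Corollary}\label{cor:BP}
Let finitely many hyperplanes cut $\R^d$ into open cells. Let $a(t,x)\ge\nu\,\mathrm{Id}$ and $b(t,x)$ be bounded, Borel, and Lipschitz in $(t,x)$ for $x$ in each cell. Then uniqueness in law holds for $dX=b(t,X)\,dt+\sqrt{2a(t,X)}\,dW$.
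\end{Corollary}

\section{Barriers, and junctions of codimension one revisited}\label{sec:barriers}

\subsection{Barriers}

\begin{Lemma}\label{lem:barrier}
Assume $(\mathcal H)$.

\emph{(i)} There is $\nu_0>0$ with the following property. For every cell $S$ of codimension $k\ge1$ and every $\X_0\in\wh S$, there is a test function $\rho=\rho(z)$ on $\wh\cC_S$, positively homogeneous of degree one, such that $\rho\ge\nu_0|z|$, $|D\rho|\le1$ and, for the coefficients frozen at $\X_0$,
\begin{equation}\label{eq:rho}
\Tr(aD^2\rho)\ge\nu_0\Big(|D^2\rho|+\frac{k-1}{|z|}\Big),\qquad B\rho\ge\nu_0.
\end{equation}

\emph{(ii)} For every $\eta>0$ there are a Lipschitz test function $\chi$ on $\wh\cN$ and constants $c,C>0$ such that
\begin{equation}\label{eq:chi}
0\le\chi\le\eta,\qquad L\chi\ge c|D^2\chi|-C,
\end{equation}
and $B\chi\ge1$. Under \emph{(S)}, $\chi$ can be taken regular.
\end{Lemma}

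\begin{proof}
\emph{Step 1. A covering construction.} Let $E$ be $\Sigma$ or a compact subset of $\Sigma$. Suppose that (i) holds for the cells whose relative interior meets $E$. We construct $\chi$ satisfying \eqref{eq:chi}, supported within distance $\eta$ of $\wh E$, with $B\chi\ge-\eta$ everywhere and $B\chi\ge1$ on $\wh E$.

We treat the cells $S\subset\Sigma$ in order of increasing dimension. Suppose that the previous steps have covered the $2\varrho$-neighbourhood of $E\cap\partial S$. Let $E_S$ be the set of points of $E\cap S$ at distance at least $\varrho$ from $E\cap\partial S$. It is at positive distance from $\partial S$, hence, by \eqref{eq:hoffman}, from all cells that do not contain $S$.

Choose smooth functions $\zeta_n\ge0$ with bounded overlap and uniformly bounded derivatives. They are supported in balls of a fixed small radius centred at points $\X_n\in\wh E_S$, and their sum is at least $1$ on a uniform neighbourhood of $\wh E_S$. Let $\rho_n$ be given by (i) at $\X_n$. On the support of $\zeta_n$, it satisfies \eqref{eq:rho} for the true coefficients, with $\nu_0/2$ in place of $\nu_0$. Set
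$$\chi_S=\sum_n\zeta_n\,\e\,(1-e^{-\rho_n/\e}).$$
Then $0\le\chi_S\le C\e$ and
$$D^2\chi_S=\sum_n\zeta_ne^{-\rho_n/\e}D^2\rho_n+O(1/\e),\qquad B\chi_S\ge\frac{\nu_0}2\sum_n\zeta_ne^{-\rho_n/\e}-C\e.$$
For small $\e$ we get $B\chi_S\ge\nu_0/6$ in the $\e$-neighbourhood of $E_S$, which we declare covered. A uniform neighbourhood of $E\cap S$ is now covered, so the induction continues. If each $\e$ is small enough, $\chi=(12/\nu_0)\sum_S\chi_S$ has the required properties.

Under (S) we may use $\pi$ instead of $\rho$, and $\chi$ is then regular. If the barriers do not depend on the base point, we may take the $\zeta_n$, and hence $\chi$, to be functions of $x$ only. In particular, (i) implies (ii).

\emph{Step 2. Proof of} (i). For $k=1$ take $\rho=|z|$. For $k\ge2$ we have $\Tr(aD^2|z|)\ge\nu(k-1)/|z|$. Under (S) we can therefore take $\rho=(\pi+\e|z|)/2$ with $\e$ small.

Under (N) we prove by induction on $k$ that one function $\rho$ works for all constant $a_i$ and $\gamma_{ij}=\alpha_{ij}n_{ij}$ satisfying the bounds of $(\mathcal H)$. Apply Step 1 to the network $\cC_S\cap\{\xi=0\}$, with all these coefficients as controls, $\eta=1/10$ and $E=\Sigma\cap\{1\le|z|\le2\}$. The points of $E$ have codimension less than $k$. The function
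$$\bar\chi(z)=\int_0^\infty\chi(z/s)\,ds$$
is nonnegative, Lipschitz and homogeneous of degree one. It satisfies
$$B\bar\chi\ge\log2-\tfrac1{10}\log6>\tfrac12,\qquad \Tr(aD^2\bar\chi)\ge c|D^2\bar\chi|-C/|z|.$$
Since $B|z|=0$ under (N), we can take $\rho=(|z|+\e\bar\chi)/2$ with $\e$ small.
\end{proof}

Let $k\ge2$ and $x_0\in S^\circ$. For $\psi=\rho^\theta$ we have
$$D^2\psi=\theta\rho^{\theta-1}D^2\rho-\theta(1-\theta)\rho^{\theta-2}D\rho\otimes D\rho.$$
By \eqref{eq:rho}, we can fix $\theta<1$ so close to $1$ that, near $\X_0$,
\begin{equation}\label{eq:psi}
L\psi\ge c\,(|D^2\psi|+\rho^{\theta-2}),\qquad B\psi\ge c\,\rho^{\theta-1}.
\end{equation}
The inequality $\theta<1$ is essential in everything that follows.

\begin{Lemma}\label{lem:cons}
A test function $\phi$ has no local maximum at a point near which $\sup_\omega L_i^\omega\phi\ge\delta$ and $\sup_\omega B_j^\omega\phi\ge\delta$ outside $\wh\cK$, for all $i,j$ and some $\delta>0$. Consequently, a test function $w$ with $F[w]\le0$ and $G[w]\le0$ is a subsolution, and likewise for supersolutions.
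\end{Lemma}

\begin{proof}
At a maximum of codimension $0$ we have $L\phi\le0$, and at a maximum of codimension $1$ we have $B\phi\le0$. Suppose that there is a maximum at a point $\X_0$ with $x_0\in S^\circ$, of codimension $k\ge2$. For small $\e$, the function $\phi-|\X-\X_0|^4+\e\psi$ has a local maximum near $\X_0$. It is not on $\wh S$, because $\phi$ is Lipschitz and $\theta<1$. So its codimension is less than $k$, and we conclude by induction, using \eqref{eq:psi}. For the second assertion, apply the first to the difference between $w$ and a test function touching it from above.
\end{proof}

\subsection{Reduction to a touching pair}\label{subsec:red}

From here to the end of the proof of Theorem \ref{th:lin}, we assume $c_i^\omega=\tilde c_j^\omega=0$. Let $(\mathcal L_k)$ be the assertion that the conclusion of that theorem holds at points of codimension at most $k$, for all networks and data satisfying $(\mathcal H)$.

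Suppose that $\phi$ touches $v-u$ strictly from below at $\X_0$, with $\cM\phi>\kappa_1-\kappa_2$. Take $\X_0$ as the origin. By the definitions, $\cE(u+\phi)\le\kappa_2-\delta$ near $0$ for some $\delta>0$. Replace $u$ by $u+\phi$, and subtract $v(0)$ from both functions. Then replace them by
\begin{equation}\label{eq:trunc}
\max\{u,-1+M(t+l)\}\qquad\text{and}\qquad\min\{v,1-M(t+l)\}.
\end{equation}
For large $M$ this preserves the viscosity inequalities, by Lemma \ref{lem:cons}. By semicontinuity, it also preserves the strict contact. After adding a constant to the free terms, we obtain bounded functions near $0$ such that
\begin{equation}\label{eq:touch}
\cE u\le0,\qquad\cE v\ge\delta,\qquad u(0)=v(0)=0,\qquad u<v\ \text{ elsewhere}.
\end{equation}
We call $(u,v)$ a \emph{touching pair}. Our task is to show that none exists.

\subsection{Sheets and facets}

\begin{Proposition}\label{prop:L1}
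Assertion $(\mathcal L_1)$ holds.
\end{Proposition}

\begin{proof}
In codimension $0$, the standard doubling of all variables \cite[Section 3]{CIL} excludes touching pairs, since $\sqrt{a_i^\omega}$ is Lipschitz. Let $(u,v)$ be a touching pair at a point of codimension $1$, defined for $|y|,z\le r_0$. The maximum points $(\bar y,\bar y',\bar z)$ of
\begin{equation}\label{eq:doubling}
u(y,z)-v(y',z)-\frac{|y-y'|^2}{2\e},
\end{equation}
where $z$ ranges over all sheets, tend to $0$ with $\e$, and $|\bar y-\bar y'|=o(\sqrt\e)$. Constants below do not depend on $\e$.

\emph{Step 1. Normal slopes.} For $\hat y$ near $0$ and $|p|\le C/\sqrt\e$, define on a given sheet
\begin{equation}\label{eq:w}
w(z)=\max_{|y|\le r_0}\Big\{u(y,z)-p\cdot(y-\hat y)-\frac{|y-\hat y|^2}{\e}\Big\}.
\end{equation}
This function is bounded uniformly in $\e$, and the maximum is attained within $C\sqrt\e$ of $\hat y$. By ellipticity, $-w''\le C_0(\e^{-1}+|w'|)$ in the viscosity sense for $z>0$. We claim that, for $0\le z_0\le r_0/2$,
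\begin{equation}\label{eq:slope}
w'(z_0+)\ \text{ exists and belongs to }\ [-\infty,C/\sqrt\e].
\end{equation}
Indeed, let $q\in\R$ and $M=C_0(\e^{-1}+|q|)+1$. For $h\le1/(2C_0)$, the parabola $w(z_0)+q(z-z_0)-M(z-z_0)^2$ is a strict supersolution on $[z_0,z_0+h]$. If it lies above $w$ at $z_0+h$, then it lies above $w$ on the whole interval. This happens for some small $h$ whenever $q$ exceeds the lower right derivative of $w$ at $z_0$, so the derivative exists. It also happens for $h=\sqrt\e$ and $q=C/\sqrt\e$ with $C$ large, which gives the bound. The same argument applies to $-v$.

\emph{Step 2. A maximum point has $\bar z=0$.} Put $p=(\bar y-\bar y')/\e$. Let $w_i$ be given by \eqref{eq:w} on $P_i$, with $\hat y=\bar y$, and let
$$\tilde w_i(z)=\min_{|y'|\le r_0}\Big\{v_i(y',z)-p\cdot(y'-\bar y')+\frac{|y'-\bar y'|^2}\e\Big\}.$$
Maximality gives $w_i(0)=u(\bar y,0)$, $\tilde w_i(0)=v(\bar y',0)$ and $w_i-\tilde w_i\le w_i(0)-\tilde w_i(0)$. By Step 1 there are numbers $q_i$ with
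$$w_i'(0+)\le q_i\le\tilde w_i'(0+),\qquad|q_i|\le C/\sqrt\e.$$
For all $\eta,M>0$, the function equal on $P_i$ to
$$u(\bar y,0)+p\cdot(y-\bar y)+|y-\bar y|^2/\e+(q_i+\eta)z-Mz^2$$
touches $u$ from above at $(\bar y,0)$. For large $M$ every $F_i$ is positive there, so $G\le0$. Letting $\eta\to0$, we obtain $G(\bar y,p,q)\le0$, where $p$ stands for the tangential derivatives and $q=(q_i)$ for the normal ones. Likewise $G(\bar y',p,q)\ge\delta$. Hence $\delta\le C|\bar y-\bar y'|/\sqrt\e$, which is false for small $\e$.

\emph{Step 3. All maximum points have $\bar z>0$.} On a closed sheet containing one of them, maximize
$$u(y,z)-v(y',z')-\frac{|y-y'|^2}{2\e}-\frac{|z-z'|^2}{2\mu}.$$
Along a sequence $\mu\to0$, the maximum points $\hat\X=(\hat y,\hat z)$, $\hat\X'=(\hat y',\hat z')$ converge to a maximum point of \eqref{eq:doubling}. Put $p=(\hat y-\hat y')/\e$ and $q=(\hat z-\hat z')/\mu$.

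The function \eqref{eq:w} is touched from above at $\hat z$ by a parabola of slope $q$. If $q>w'(\hat z+)$, it would also be touched by parabolas of a fixed intermediate slope and arbitrarily negative second derivative. This contradicts its differential inequality. Thus $q\le C/\sqrt\e$ by \eqref{eq:slope}. Using $-v$, we get $|q|\le C/\sqrt\e$.

Now divide the expression inside each $\sup\inf$ by the normal diffusion coefficient $a^\omega_{zz}\in[\nu,\Lambda]$. The inequalities $\le0$ and $\ge\delta$ become $\le0$ and $\ge\delta/\Lambda$. Write $a^\omega/a_{zz}^\omega=\sigma\sigma^T$ by Cholesky's factorization, with $z$ as the first coordinate. Then $\sigma$ is Lipschitz and its first row is constant. Therefore $1/\mu$ does not appear when the second order terms are estimated by the theorem on sums \cite[Theorem 3.2]{CIL}. We obtain
$$\frac\delta\Lambda\le C\frac{|\hat\X-\hat\X'|^2}{\e}+C|\hat\X-\hat\X'|\,(1+|p|+|q|).$$
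Letting $\mu\to0$ gives $\delta\le C|\bar y-\bar y'|^2/\e+C|\bar y-\bar y'|/\sqrt\e$, which is again false for small $\e$.
\end{proof}

\section{Problems with constant coefficients on cones}\label{sec:cones}

A \emph{conical problem} is obtained from a point $\X_0$ with $x_0\in S^\circ\subset\Sigma$ as follows. The network is $\cC=\cC_S$, the coefficients $a_i^\omega$ and $\gamma_{ij}^\omega$ are frozen at $\X_0$, and the other coefficients are zero. Such a problem satisfies $(\mathcal H)$. It is invariant under the dilations $\dil_r$ and under translations in $y$. We keep the notations $S$, $P_i$, $\Sigma$ for the corresponding subsets of $\cC$.

In this section, $\cE_n$ and $\cM_n$ denote operators without free terms, defined on sets which exhaust $\wh\cC$. Their coefficients satisfy $(\mathcal H)$ a) and b), and converge to those of the conical problem locally uniformly, and uniformly in $\omega$. Terms $o(1)$ are uniform on bounded sets.

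Limits of supersolutions are $\Gamma$-limits. Thus $W_n\to W$ means that $\liminf W_n(\X_n)\ge W(\X)$ whenever $\X_n\to\X$, and that $W_n(\X_n)\to W(\X)$ for at least one such sequence. Every sequence has a convergent subsequence \cite[Chapter 8]{DM}, and the limit is lower semicontinuous. For subsolutions $u_n$ we apply this notion to $-u_n$. We pass to subsequences without comment.

We use two classical facts on a single sheet. Let $\mathcal P^-(X)$ and $\mathcal P^+(X)$ be the infimum and the supremum of $\Tr(aX)$ over $\nu\,\mathrm{Id}\le a\le\Lambda\,\mathrm{Id}$. Let $W(t,x)\ge0$ be a lower semicontinuous viscosity solution of
\begin{equation}\label{eq:pucci}
\partial_tW+\mathcal P^-(D^2W)-|DW|\le0.
\end{equation}
\begin{itemize}
\item[(K1)] If $W$ is defined on $\R\times P_i^\circ$ and vanishes at $(t_0,x_0)$, then it vanishes for all $t\ge t_0$.
\item[(K2)] Let $W$ be defined on $\{|t|<5,\,|\xi|<2,\,0<z<2\}$, and put $\cR'=\{2<t<4,\,|\xi|<1,\,\frac12<z<1\}$. If $|\{W>1\}\cap\cR'|\ge|\cR'|/8$, then $W\ge\nu_1z$ for $|t|,|\xi|,z\le1$, where $\nu_1=\nu_1(d,\nu,\Lambda)>0$.
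\end{itemize}
Both follow from the Krylov--Safonov weak Harnack inequality \cite{Wang,KST}, together with Hopf's barrier for (K2). Truncation and inf-convolution reduce them to the case of continuous $W$. Since \eqref{eq:pucci} contains no derivative in $l$, a function of $(t,x,l)$ which satisfies it does so for each fixed $l$, as one sees by penalizing $l$.

\subsection{Strong maximum principle and growth lemma}

\begin{Lemma}\label{lem:smp}
Let $W\ge0$ be lower semicontinuous on $\wh\cC$. Suppose that $\cM W\le0$ in $O$, where either $O=\wh\cC$, or $S$ has codimension at least $2$ and $O=\wh\cC\setminus\wh S$. If $W$ vanishes at a point $\X_0\in O$, then $W=0$ on $[t_0,\infty)\times\cC\times\{l_0\}$.
\end{Lemma}

\begin{proof}
Call a sheet $P$ \emph{null} if $W=0$ on $[t_0,\infty)\times P\times\{l_0\}$. The zero set of $W$ is closed. By (K1), $P$ is therefore null if $\X_0$ is a limit of zeros of $W$ lying in $\R\times P^\circ\times\R$.

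Suppose that $\X_0$ has codimension $1$. Then every adjacent sheet $P$ is null. Otherwise $W>0$ in $P^\circ$ near $\X_0$, and (K2), after a dilation, gives $W\ge2cz$ in $P$ near $\X_0$. Let $\phi=cz+z^2$ on $P$ and $\phi=-\e z+z^2$ on the other sheets. It touches $W$ from below, and $\cM\phi>0$ for small $\e$. This is a contradiction.

We next show, by induction on the codimension, that some sheet is null in every case. Let $x_0$ lie in the relative interior of a cell $S'$ of codimension at least $2$. It suffices to show that $\X_0$ is a limit of zeros lying outside $\wh{S'}$. Suppose not. Use coordinates centred at $\X_0$ and the barrier $\rho$ of $S'$. For $K$ large, $\phi=\rho-2|y|^2/K^2$ satisfies $\cM\phi>0$ on the cylinder $\{|y|\le K,\rho\le1\}$. After a dilation, $W$ is positive on the compact top $\{|y|\le K,\rho=1\}$. For small $c>0$, the function $W-c\phi$ is then positive on the boundary of the cylinder and zero at its centre. It has an interior minimum, a contradiction.

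Finally, the case of codimension $1$ shows that a sheet which shares a facet with a null sheet is null. By our connectedness assumption, all sheets are null.
\end{proof}

The next lemma carries information across different values of $l$, although the equations on the sheets contain no derivative in $l$.

\begin{Lemma}\label{lem:growth}
For each conical problem there is a nonempty open convex set $\cR$, relatively compact in some $\R\times P^\circ\times\R$, with the following property. Suppose that
$$W_n\ge-o(1),\qquad\cM_nW_n\le o(1),\qquad W_n(\X_n)\to0,$$
where $\X_n$ converges to a point with $t=l=0$. Then, for every $\e>0$, we have $|\{W_n>\e\}\cap\cR|<|\cR|/4$ for all large $n$. The same holds for each $\dil_s\cR$, $s>0$.
\end{Lemma}

\begin{proof}
Choose a point $x^*$ of an open facet, at distance at least $10$ from the cells that do not contain it, and an adjacent sheet $P$. Use the coordinates $(\xi,z)$ of this facet, centred at $x^*$. Set
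$$q=t^2+|\xi|^2+M_1(1-e^{-M_2z}).$$
Take $M_2$ and then $M_1$ so large that $q\ge1$ for $z\ge1$, and
$$\partial_tq+\mathcal P^+(D^2q)+|Dq|\le-1\quad\text{on }O'=\{|t|\le5,\,|\xi|\le2,\,z\le2\}.$$
Choose $M$ with $|B_nq|\le M-1$ on $O'\cap\{z=0\}$ for all $n$. Put $l_*=1/(20M)$, $O=O'\times[-l_*,l_*]$ and $\cR=\cR'\times(0,l_*)$, where $\cR'$ is the set of (K2) placed in $P$.

Suppose that the conclusion fails along a subsequence. After adding $o(1)$ and multiplying by $2/\e$, we may assume that $W_n\ge0$ on $O$ and $|\{W_n>2\}\cap\cR|\ge|\cR|/4$. By Lemma \ref{lem:smp}, the limit of $W_n$ vanishes at $(0,x^*,0)$. So $W_n(\X_n')\to0$ for some $\X_n'\to(0,x^*,0)$. The set
$$E_n=\big\{l\in(0,l_*):\ |\{W_n(\cdot,l)>2\}\cap\cR'|>|\cR'|/8\big\}$$
is open by lower semicontinuity, and $|E_n|\ge l_*/8$. Choose $\zeta_n\in C_c^\infty(E_n)$ with $0\le\zeta_n\le1$ and $\int\zeta_n\ge l_*/10$. With $\eta=\min(1,\nu_1\nu l_*)$, define
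$$m_n(l)=\frac1{l_*}\int_l^{l_*}\zeta_n-M(l_*-l)-\Big(\frac{l^-}{l_*}\Big)^3,\qquad\phi_n=\eta\,(m_n-q).$$
The functions $m_n$ are equi-Lipschitz on $[-l_*,l_*]$, with $m_n\le1$, $m_n(\pm l_*)\le0$ and $m_n(0)\ge1/20$. Moreover, on $O$,
\begin{equation}\label{eq:growth}
L_n\phi_n\ge\eta,\qquad B_n\phi_n\ge\eta\,(1-\zeta_n/l_*).
\end{equation}
For large $n$, the function $W_n-\phi_n$ is negative at $\X_n'$. So it has a negative minimum $-\kappa$ on $O$, at some point $\X$. Since $\phi_n(\X)>0$, this point satisfies $|t|,|\xi|,z<1$ and $|l|<l_*$. By \eqref{eq:growth}, it must lie on the facet, with $l\in E_n$.

The function $W_n-\phi_n+\kappa$ is nonnegative on $O$ and satisfies \eqref{eq:pucci} in $P^\circ$. It exceeds $1$ wherever $W_n>2$. Applying (K2) for each value of $l$ in the open set $E_n$, we find that it is at least $\nu_1z$ in $P$ near $\X$. Hence $\tilde\phi=\phi_n-\kappa+\nu_1z\mathbf 1_P$ touches $W_n$ from below at $\X$. But $L_n\tilde\phi\ge\eta-o(1)$ and $B_n\tilde\phi\ge\eta-\eta/l_*+\nu_1\nu\ge\eta$. This contradicts $\cM_nW_n\le o(1)$.

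The last assertion follows by considering $W_n\circ\dil_s$.
\end{proof}

\subsection{Limits of ordered pairs}

Fix exponents $0<\beta<\beta'<1$.

\begin{Lemma}\label{lem:sheet}
Let $W\le C(1+\|\X\|)^\beta$ be upper semicontinuous on $\wh\cC$, with $\cM(-W)\le0$ outside $\wh\Sigma$. Let $\X_0\in\wh\Sigma$, $m\in\R$ and $\eta>0$. If $W\le m+\eta\|\X-\X_0\|^{\beta'}$ on $\wh\Sigma$, then $W\le m+C_1\eta\|\X-\X_0\|^{\beta'}$ on $\wh\cC$. The constant $C_1$ depends only on the conical problem and on $\beta'$.
\end{Lemma}

\begin{proof}
Let $\bar\X=(\bar t,\bar x,\bar l)$ with $\bar x\in P^\circ$, and let $x_1$ be a point of $\partial P$ nearest to $\bar x$. By \eqref{eq:hoffman}, $|\bar x-x_1|\le C|\bar x-x_0|$. Let $z$ be the distance to a hyperplane supporting $P$ at $x_1$, and set
$$\Phi(t,x)=2\big((t-\bar t)^2+|x-x_1|^4\big)^{\beta'/4}+Mz^{\beta'}.$$
The time derivative and the Hessian of the first term are bounded by $Cz^{\beta'-2}$. So $L\Phi<0$ in $\R\times P^\circ$ for $M$ large. The function
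$$W(\cdot,\bar l)-m-\eta\|(\bar t,x_1,\bar l)-\X_0\|^{\beta'}-\eta\Phi$$
is nonpositive on $\R\times\partial P$, tends to $-\infty$ at infinity and has no interior maximum. It is therefore nonpositive at $(\bar t,\bar x)$.
\end{proof}

We call $(U,V)$ a \emph{limit pair} if $U$ and $V$ are the limits of locally bounded functions $u_n$ and $v_n$ satisfying
\begin{equation}\label{eq:limitpair}
\begin{gathered}
\cE_nu_n\le o(1),\qquad\cE_nv_n\ge-o(1),\qquad u_n\le v_n+o(1),\\
\max(u_n,-v_n)\le\max(1,\|\X\|)^\beta.
\end{gathered}
\end{equation}
The first two inequalities imply $\cM_n(-u_n)\le o(1)$ and $\cM_nv_n\le o(1)$. In the limit, $\cE U\le0$ and $\cE V\ge0$, hence also $\cM(-U)\le0$ and $\cM V\le0$. The values $U=-\infty$ and $V=+\infty$ are allowed. Since $U$ is an upper limit and $V$ a lower limit, the following lemma needs a proof.

\begin{Lemma}\label{lem:order}
Every limit pair satisfies $U\le V$.
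\end{Lemma}

\begin{proof}
Suppose that $J=U(\X_0)-V(\X_0)>0$ at a point $\X_0\in\wh\Sigma$. Choose $\X_n,\X_n'\to\X_0$ with $u_n(\X_n)\to U(\X_0)$ and $v_n(\X_n')\to V(\X_0)$. Choose $s_n\to0$ with $\|\X_n-\X_0\|+\|\X_n'-\X_0\|=o(s_n)$. On the tangent cone at $x_0$, both sequences
$$U(\X_0)-u_n(\X_0+\dil_{s_n}\X)\qquad\text{and}\qquad v_n(\X_0+\dil_{s_n}\X)-V(\X_0)$$
satisfy the hypotheses of Lemma \ref{lem:growth}. Their sum is at least $J-o(1)$, which contradicts that lemma with $\e=J/3$. Thus $U\le V$ on $\wh\Sigma$. By $(\mathcal L_0)$ we may apply Lemma \ref{lem:sheet} to $U-V$, with $m=0$ and $\eta\to0$.
\end{proof}

\subsection{A Liouville theorem}

A limit pair is called \emph{flat} if
\begin{equation}\label{eq:flat}
U(y,z)\le V(y',z)\qquad\text{for all }y,\ y',\ z.
\end{equation}

\begin{Proposition}\label{prop:liouville}
If the conclusion of Theorem \ref{th:lin} holds for a conical problem, then all its limit pairs are flat.
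\end{Proposition}

\begin{proof}
Fix a tangential vector $h$ and set $W^j(\X)=U(\X+2^jh)-V(\X)$ for $j\ge0$. By hypothesis and translation invariance, $\cM(-W^j)\le0$. Since $U\le V$,
\begin{equation}\label{eq:superadd}
W^{j+1}(\X)\ge W^j(\X)+W^j(\X+2^jh).
\end{equation}
Suppose that $W^0$ is positive somewhere. By Lemma \ref{lem:sheet}, it is positive at a point of $\wh\Sigma$.

\emph{Step 1. Choice of a point and a scale.} We claim that for each $\delta>0$ there are $j\ge0$ and $\X\in\wh\Sigma$, with $m=W^j(\X)>0$, such that
\begin{equation}\label{eq:select}
W^{j+e}(\X')\le2^{e\beta'}m\,\big(1+\delta+\delta\,2^{-j\beta'}\|\X'-\X\|^{\beta'}\big)
\end{equation}
for all $\X'\in\wh\Sigma$ and $e\in\{0,1\}$.

Otherwise we pass repeatedly from $(j,\X)$ to a pair $(j+e,\X')$ violating \eqref{eq:select}. This produces a sequence $(j_n,\X_n,m_n)$ in which $m_{n+1}\ge(1+\delta)m_n$, the numbers $q_n=2^{-j_n\beta'}m_n$ increase, and
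$$m_{n+1}\ge\delta q_0\|\X_{n+1}-\X_n\|^{\beta'}.$$
Summing a geometric series, we get $2^{j_n}+\|\X_n\|\le Cm_n^{1/\beta'}$. The growth bound in \eqref{eq:limitpair} then gives $m_n\le Cm_n^{\beta/\beta'}$, which is impossible since $m_n\to\infty$.

\emph{Step 2. Rescaling.} Let $(j_n,\X_n,m_n)$ now be given by Step 1 with $\delta=1/n$, and put $s_n=2^{j_n}$. We may assume that $\dist(x_n,S')/s_n$ converges in $[0,\infty]$ for each cell $S'$. By \eqref{eq:hoffman}, the cells for which the limit is finite are stable under intersection. Let $S'\subset\Sigma$ be the smallest one, and let $\bar\X_n$ be the projection of $\X_n$ on $\wh{S'}$. In the variable $\X$ of $\bar\X_n+\dil_{s_n}\X$, the network coincides with the tangent cone at $S'$ on larger and larger balls. Set
$$Y_n(\X)=1-m_n^{-1}W^{j_n}(\bar\X_n+\dil_{s_n}\X),\qquad h_n=\dil_{1/s_n}(s_nh).$$
We have $\cM Y_n\le0$ and $|h_n|\le|h|$. Also, $Y_n$ vanishes along a bounded sequence of points with $t=l=0$. Lemma \ref{lem:sheet} extends \eqref{eq:select} to all $\X'$, with $C_1\delta$ in the last term. Together with \eqref{eq:superadd}, this gives
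$$Y_n\ge-o(1),\qquad Y_n(\X)+Y_n(\X+h_n)\ge2-2^{\beta'}-o(1).$$
Take a dilate $\cR$ of the set of Lemma \ref{lem:growth} so large that $|\cR\cap(\cR-h_n)|>|\cR|/2$ for all $n$. By that lemma, for any $\e>0$ and large $n$, there is $\X\in\cR$ with $Y_n(\X)\le\e$ and $Y_n(\X+h_n)\le\e$. Since $2-2^{\beta'}>0$, this is a contradiction.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{The sliding argument}

Let $k\ge2$ and assume $(\mathcal L_{k-1})$. Let $(u,v)$ be a touching pair on $Q_{r_0}$, with $r_0\le1$, where the origin lies in the relative interior of a cell $S$ of codimension $k$. Let $\psi=\rho^\theta$ be as in \eqref{eq:psi}, and fix $\beta\in(\theta,1)$. Define
$$A(r)=\max_{Q_r}\max(u,-v),\qquad N(r)=\max\Big\{1,\sup_{r\le R\le r_0}\frac{A(R)}{R^\beta}\Big\},\qquad\bar A(r)=r^\beta N(r).$$
The function $N$ is nonincreasing, $\bar A$ is nondecreasing and $A\le\bar A$. We call $r$ a \emph{record} if $A(r)\ge\bar A(r)/2$. For any function $w$ we write
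$$w^r(\X)=w(\dil_r\X)/\bar A(r).$$
Then $\max(u^r,-v^r)\le\max(1,\|\X\|)^\beta$. As $r\to0$, the rescaled operators converge to those of the conical problem at the origin. The rescaled free terms are $O(r/\bar A(r))=O(r^{1-\beta})$. Hence $(u^{r_n},v^{r_n})$ satisfies \eqref{eq:limitpair} whenever $r_n\to0$.

\begin{Proposition}\label{prop:slide}
The following property cannot hold: whenever $r_n\to0$, $s_n\in(0,1]$ and $(u^{r_n},s_nv^{r_n})$ satisfies \eqref{eq:limitpair}, all the resulting limit pairs are flat.
\end{Proposition}

\begin{proof}
Suppose that it holds. For $\lambda>0$ set
$$Z_\lambda=\lambda(v-u)-u=\lambda\big(v-(1+\lambda^{-1})u\big).$$
The operators are positively homogeneous up to bounded free terms, so $\cE((1+\lambda^{-1})u)\le C/\lambda$. By $(\mathcal L_{k-1})$ and \eqref{eq:touch},
\begin{equation}\label{eq:Z}
\cM Z_\lambda\le C\ \text{ outside }\wh S,\qquad Z_\lambda\ge-u,
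\end{equation}
with $C$ independent of $\lambda$. Put
$$\cD=\{|y|\le K,\ \rho\le1\},\qquad\Gamma=\{|y|\le K,\ \rho=1\},\qquad\Psi=\psi-2|y|^2/K^2.$$
By \eqref{eq:psi} we can fix $K\ge1$ so large that, for small $r$, the rescaled operators satisfy $\cM\Psi>c$ on $\cD\setminus\wh S$, with $c>0$ independent of $r$. The boundary $\partial\cD$ consists of $\Gamma$, where $\Psi\le1$, and of the lateral part $|y|=K$, where $\Psi\le-1$.

\emph{Step 1. Two consequences of flatness.} A limit pair of $(u^{r_n},v^{r_n})$ satisfies $V(0)\le0\le U(0)$. By \eqref{eq:flat}, $U(0)=V(0)=0$ and $U\le0$ on $\wh S$. Consequently,
\begin{equation}\label{eq:eta}
0\le\eta(r):=\max_{\cD\cap\wh S}u^r\longrightarrow0\qquad\text{as }r\to0.
\end{equation}
Moreover, if the $r_n$ are records, then
\begin{equation}\label{eq:sign}
\text{there is }z\text{ such that }U(y,z)<0\text{ for all }y.
\end{equation}
Otherwise \eqref{eq:flat} gives $V\ge0$. By Lemma \ref{lem:smp}, $V(0,z)=0$ for all $z$, and \eqref{eq:flat} gives $U\le0$. But $\max(U,-V)\ge1/2$ somewhere in $Q_1$, since the $r_n$ are records.

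\emph{Step 2. Positivity at records.} There is $\e\in(0,1)$ such that, for every $\lambda>0$ and every record $r<\e r_0$,
\begin{equation}\label{eq:gain}
Z_\lambda^r\ge-\e\ \text{ on }Q_{1/\e}\quad\Longrightarrow\quad Z_\lambda^r\ge2\e\ \text{ on }\Gamma.
\end{equation}
If not, take counterexamples $(\lambda_n,r_n)$ with $\e=1/n$. The limit $Z$ of $Z_{\lambda_n}^{r_n}$ is nonnegative and vanishes at a point $(y_0,z_0)$ of $\Gamma$. By \eqref{eq:Z}, $Z\ge-U$, and $\cM Z\le0$ outside $\wh S$. Lemma \ref{lem:smp} gives $Z(y_0,z)=0$, hence $U(y_0,z)\ge0$, for all $z$. This contradicts \eqref{eq:sign}.

We fix this $\e$, and call $(\lambda,r)$ \emph{admissible} if $Z_\lambda^r\ge\e\Psi$ on $\partial\cD$.

\emph{Step 3. Passing to a smaller scale.} Let $(\lambda,r)$ be admissible, with $r$ small. Smallness conditions and terms $o(1)$ refer to $r\to0$, and are uniform in $\lambda$. By \eqref{eq:Z} and the choice of $K$, the function $Z_\lambda^r-\e\Psi$ has no local minimum in the interior of $\cD$ outside $\wh S$. On $\cD\cap\wh S$ it is at least $-\eta(r)$. Therefore
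$$Z_\lambda^r\ge\e\Psi-\eta(r)\qquad\text{on }\cD.$$

Fix $p>1$ with $(p-1)\beta>p\theta$, and let $\sigma=(\eta(r)+r)^{1/p}$. By \eqref{eq:eta}, $\sigma\to0$. If the interval $[\sigma^pr,\sigma r]$ contains a record, let $r'$ be one. Otherwise let $r'=\sigma^pr$. Write $r'=\tau r$. Since $\bar A(r)/\bar A(r')\le\tau^{-\beta}$, we have on bounded sets
\begin{equation}\label{eq:lower}
Z_\lambda^{r'}\ge M\psi-\tau^{-\beta}\big(2\tau^2|y|^2+\eta(r)\big)=M\psi-o(1),\qquad M=\e\tau^\theta\frac{\bar A(r)}{\bar A(r')}.
\end{equation}
Here we used $\tau^{-\beta}\eta(r)\le\sigma^{p(1-\beta)}$.

Suppose that the interval contains no record. Then $A(R)/R^\beta<N(r')/2$ for every $R$ in it, so that $N(r')=N(\sigma r)$. It follows that
\begin{equation}\label{eq:Mlarge}
M\ge\e\sigma^{p\theta}\frac{\bar A(\sigma r)}{\bar A(\sigma^pr)}=\e\sigma^{p\theta-(p-1)\beta}\longrightarrow\infty.
\end{equation}

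By \eqref{eq:lower}, and by \eqref{eq:gain} or \eqref{eq:Mlarge} according to the case, $Z_\lambda^{r'}\ge2\e$ on $\Gamma$. Also $Z_\lambda^{r'}\ge-\e/2$ on $\cD$. Hence $Z_\lambda^{r'}\ge\e\Psi+\e/2$ on $\partial\cD$. Now
$$Z_{(1-\mu)\lambda}=(1-\mu)Z_\lambda-\mu u,$$
and $u^{r'}$ is bounded above on $\cD$ by a constant depending only on $K$. So there are $\mu\in(0,1)$ and $r_*>0$ with the following property: if $(\lambda,r)$ is admissible and $r\le r_*$, then $r'\le r/2$ and $((1-\mu)\lambda,r')$ is admissible.

\emph{Step 4. Conclusion.} The function $v-u$ has a positive minimum on the compact set $\dil_{r_*}\partial\cD$. So $(\lambda,r_*)$ is admissible for large $\lambda$. Iterating Step 3, we obtain admissible pairs $(\lambda_n,r_n)$ with $\lambda_n\to0$ and $r_n\to0$. Put $u_n=u^{r_n'}$ and $v_n=v^{r_n'}$. Then \eqref{eq:lower} reads
\begin{equation}\label{eq:final}
\lambda_nv_n-(1+\lambda_n)u_n\ge M_n\psi-o(1),\qquad M_n>0.
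\end{equation}

Suppose that $M_n\to\infty$ along a subsequence. The functions $\lambda_nv_n/M_n$ and $-(1+\lambda_n)u_n/M_n$ vanish at the origin, and both satisfy the hypotheses of Lemma \ref{lem:growth}. Their sum is at least $\psi-o(1)$, and $\inf_\cR\psi>0$. This is a contradiction.

By \eqref{eq:Mlarge}, the $r_n'$ are therefore records for large $n$. Let $s_n=\lambda_n/(1+\lambda_n)$. By \eqref{eq:final}, the pairs $(u_n,s_nv_n)$ satisfy \eqref{eq:limitpair}. Their limit $(U,V')$ is flat. Since $s_n\to0$, we have $V'\ge0$ and $V'(0)=0$. Lemma \ref{lem:smp} gives $V'(0,z)=0$ for all $z$, and flatness gives $U\le0$. Since $U(0)=0$, the same lemma applied to $-U$ gives $U(0,z)=0$ for all $z$. This contradicts \eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem \ref{th:lin}}

By Proposition \ref{prop:L1}, it suffices to deduce $(\mathcal L_k)$ from $(\mathcal L_{k-1})$ for $k\ge2$. We apply Proposition \ref{prop:slide} twice.

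\emph{Step 1. Constant coefficients.} Suppose that a problem with constant coefficients and constant free terms has a touching pair at a point of codimension $k$. With $h$ ranging over a small closed ball of tangential vectors, set
$$u_\e(\X)=\max_h\Big\{u(\X+h)-\frac{|h|^2}\e\Big\},\qquad v_\e(\X)=\min_h\Big\{v(\X+h)+\frac{|h|^2}\e\Big\}.$$
Near the origin, $\cE u_\e\le0$ and $\cE v_\e\ge\delta$. For small $\e$, these functions are Lipschitz in $y$ uniformly in $z$, and $u_\e-v_\e$ has a local maximum close to the origin. By $(\mathcal L_{k-1})$, this maximum lies on $\wh S$. After making it strict and normalizing, we obtain a touching pair which is Lipschitz in $y$.

The rescalings of this pair have Lipschitz constants $O(r^{1-\beta})$ in $y$. The limit pairs in Proposition \ref{prop:slide} are thus independent of $y$, and they are flat by Lemma \ref{lem:order}. This contradicts that proposition. So Theorem \ref{th:lin} holds for every conical problem whose smallest cell has codimension $k$.

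\emph{Step 2. Variable coefficients.} Consider any touching pair at a point of codimension $k$. By Step 1, Proposition \ref{prop:liouville} applies to the conical problem at this point. All limit pairs are flat, which again contradicts Proposition \ref{prop:slide}.\qed

\subsection{Proof of Theorem \ref{th:comp}}

Let $\chi$ be given by Lemma \ref{lem:barrier} with $\eta=1$, and set
$$\Theta=(1+|x|^2+l^2)^{1/2}+C_1(1-\chi)+C_2(T-t)+1/t.$$
For $C_1$ and then $C_2$ large, $\cM(-\Theta)>1$ everywhere. Suppose that $u>v$ somewhere. For small $\e$, the function $u-v-\e\Theta$ attains a positive maximum at a point $\X_0$ with $0<t_0<T$. Put $m=u(\X_0)>v(\X_0)$.

Truncate as in \eqref{eq:trunc}, at the levels $u(\X_0)-\eta$ and $v(\X_0)+\eta$. The viscosity inequalities and the local maximum are preserved, and now $u\ge m-2\eta$ and $v\le m+2\eta$ near $\X_0$. Let $\cE'$ be the operator without zero order terms whose free terms are $f_i^\omega-mc_i^\omega$ and $\tilde f_j^\omega-m\tilde c_j^\omega$. Since $c_i^\omega,\tilde c_j^\omega\ge0$, we have $\cE'u\le2\Lambda\eta$ and $\cE'v\ge-2\Lambda\eta$ near $\X_0$. Theorem \ref{th:lin} gives $\cM(v-u)\le4\Lambda\eta$. But, up to a constant, $-\e\Theta$ touches $v-u$ from below at $\X_0$. This is a contradiction when $4\Lambda\eta<\e$.\qed

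\subsection{Proof of Theorem \ref{th:wp}}

Uniqueness follows from Theorem \ref{th:comp}. For $\eta>0$, choose a smooth function $g_\eta$ on $\R^m\times\R$, bounded with bounded derivatives, such that $|g-g_\eta|\le\eta$. Set
\begin{equation}\label{eq:wpm}
w_\eta^\pm=g_\eta\pm\big(2\eta-C_1\chi+C_2(T-t)\big).
\end{equation}
We choose first $C_1$ large, then $\chi$ from Lemma \ref{lem:barrier} with $\chi\le\eta/C_1$, and then $C_2$ large. By Lemma \ref{lem:cons}, $w_\eta^+$ is a supersolution and $w_\eta^-$ a subsolution. At $t=T$,
$$g-3\eta\le w_\eta^-\le g\le w_\eta^+\le g+3\eta.$$

We now follow Perron's method \cite[Section 4]{CIL}. Let $u$ be the supremum of the bounded subsolutions which are at most $g$ at time $T$. Then $w_\eta^-\le u\le w_\eta^+$ for all $\eta$. So its semicontinuous envelopes $u^*$ and $u_*$ equal $g$ at time $T$. The function $u^*$ is a subsolution, hence $u=u^*$.

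Suppose that $\phi$ touches $u_*$ strictly from below at a point where $t<T$ and $\cE\phi<0$. By Lemma \ref{lem:cons}, $\phi+\e$ is a subsolution near this point for small $\e$. Replacing $u$ there by $\max(u,\phi+\e)$ contradicts maximality. So $u_*$ is a supersolution, and Theorem \ref{th:comp} gives $u^*=u_*$.\qed

\subsection{Proof of Proposition \ref{prop:regular}}

Let $u$ be a bounded subsolution for regular test functions. We check Definition \ref{def:visc} by induction on the codimension $k$. There is nothing to prove for $k\le1$.

Let $\phi$ touch $u$ strictly from above at $\X_0$, with $\cE\phi>0$ and $x_0\in S^\circ$ of codimension $k\ge2$. For small $\e$, the function $u-\phi+\e\psi$ has a local maximum at a point $\X_1$ near $\X_0$. By \eqref{eq:psi} and the induction hypothesis, $\X_1\in\wh S$. Since $\phi$ is Lipschitz,
$$u\le u(\X_1)+C|y-y_1|-\e\psi/2\qquad\text{near }\X_1.$$
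Fix $\e$. For small $s$, the function $u+\e\psi/4-|y-y_1|^2/s$ has a local maximum at a point $\X_2$ where $|y-y_1|+\psi\le Cs$.

Suppose that $\X_2\notin\wh S$. At this point $\rho^{\theta-1}$ and $s\rho^{\theta-2}$ are arbitrarily large for small $s$. Then \eqref{eq:psi} contradicts the induction hypothesis. So $\X_2\in\wh S$. Up to a constant, the regular function $|y-y_1|^2/s-M\pi-M'\pi^2$ then touches $u$ from above at $\X_2$. For $M$ and then $M'$ large, all the $G_j$ and $F_i$ are positive there, a contradiction. Supersolutions are treated in the same way.\qed

\section{The martingale problem}\label{sec:mp}

We construct the process from a Markov chain run with the clock $t+l$, a device due to Kurtz \cite{Kur}. For uniqueness we use the comparison principle, as in \cite{CK1}.

\begin{proof}[Proof of Theorem \ref{th:mp}]
\emph{Step 1. Admissible directions.} Fix $\X\in\wh\Sigma$, and let $\cC$ be the tangent cone at $x$. Let $\mathcal V$ be the finite-dimensional space of continuous functions on $\cC$ that are linear on each sheet. The evaluations at points of $\cC$ span a finitely generated, hence closed, convex cone in $\mathcal V^*$.

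This cone meets the convex hull of the forms $B_j$, $x\in\Sigma_j$, frozen at $\X$. Otherwise separation would give $\phi\in\mathcal V$ with $\phi\le0$ and all $B_j\phi>0$. Then $\phi-\e\pi+M\pi^2$, with $\e$ small and $M$ large, would contradict Lemma \ref{lem:cons}. So there are probability weights $m_j$ and a random vector $e\in\cC$, taking finitely many values, such that every regular $\phi$ satisfies
$$\sum_{j:\,x\in\Sigma_j}m_jB_j\phi(\X)=\partial_l\phi(\X)+\mathbb E[\partial_e\phi(\X)].$$

\emph{Step 2. A Markov chain.} Fix $\e\in(0,1)$. To each $\X\in\wh\cN$ we attach a duration $h=h(\X)\le\e$ and a random target.
\begin{itemize}
\item If $x\in P_i^\circ$, the target is $(t+h,\,x+hb_i+\sqrt{2ha_i}\,\zeta,\,l)$, where $\zeta$ is a vector of independent symmetric signs. The variable $\tau_i$ increases by $h$.
\item If $x\in\Sigma$, the target is $(t,\,x+he,\,l+h)$, with $h|e|^2\le\e$. Each $\ell_j$ increases by $hm_j$.
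\end{itemize}
We take $h$ so small that the segment from $x$ to each target lies in a sheet. Extract a countable, locally finite cover of $\wh\cN$ from the open balls with centre $\X$ and radius $\e h(\X)$. From any point, the chain jumps to the target attached to the centre $\X$ of the first ball containing that point, and its clock advances by $h(\X)$.

By Taylor's formula, for a regular $\phi$ with compact support, the conditional mean of the increment of $\phi$ is
$$\sum_iL_i\phi(\X)\,\Delta\tau_i+\sum_jB_j\phi(\X)\,\Delta\ell_j+o(1)\,h,$$
uniformly as $\e\to0$. The increments of the chain have size $O(\sqrt\e)$, and their conditional means and second moments are $O(h)$. The chain therefore stays bounded while its clock does, and by local finiteness the clock tends to infinity. The same bounds give tightness as $\e\to0$, with continuous limits.

In a limit, $t=t_0+\sum\tau_i$, $l=l_0+\sum\ell_j$, and $\sum\tau_i+\sum\ell_j$ is the clock. The support conditions hold because the cells are closed. The processes \eqref{eq:mart}, written in this clock, are local martingales.

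\emph{Step 3. Time change.} Apply \eqref{eq:mart} to the regular function $\chi$ of Lemma \ref{lem:barrier}. For bounded stopping times $s_1\le s_2$ of the right-continuous filtration, and every $\eta>0$, we get
$$\mathbb E[l(s_2)-l(s_1)]\le\eta+C_\eta\,\mathbb E[t(s_2)-t(s_1)].$$
Stopping when $t$ reaches a given level shows that $t(s)\to\infty$. Next take $s_1$ rational and $s_2=\min\big(s_1+1,\inf\{s:t(s)>t(s_1)\}\big)$. Then $\mathbb E[s_2-s_1]\le\eta$ for all $\eta$, so $t$ is strictly increasing. The time change by its inverse gives a solution of the martingale problem.

\emph{Step 4. Uniqueness.} After a translation in time we may assume $t_0>0$. Let $\bar u(\X)$ be the supremum of $\mathbb E[g(x(T),l(T))]$ over all solutions starting from $\X$. The barriers \eqref{eq:wpm} can be taken regular, so \eqref{eq:mart} gives $w_\eta^-\le\bar u\le w_\eta^+$.

Suppose that a regular $\phi$ touches $\bar u^*$ strictly from above at a point $\X_1$ with $t_1<T$, where all $L_i\phi$ and $B_j\phi$ are negative. They remain negative on a small ball around $\X_1$, and $\bar u^*\le\phi-\delta$ on its boundary. Consider a solution starting from a point $\X$ of this ball, and let $\sigma$ be its exit time. Conditionally on the past at time $\sigma$, the path solves the martingale problem from $\mathbf X_\sigma$ \cite[Theorem 1.2.10]{SV}. Hence
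$$\mathbb E[g(x(T),l(T))]\le\mathbb E[\bar u^*(\mathbf X_\sigma)]\le\mathbb E[\phi(\mathbf X_\sigma)]-\delta\le\phi(\X)-\delta.$$
This contradicts $\bar u^*(\X_1)=\phi(\X_1)$. By Proposition \ref{prop:regular}, $\bar u^*$ is a subsolution. Theorem \ref{th:comp} gives $\bar u\le u$, where $u$ solves \eqref{eq:main}. In the same way, the infimum over all solutions is at least $u$.

Thus the one-dimensional marginals of $(x,l)$ are unique, from every starting point. Successive conditioning gives uniqueness of the finite-dimensional marginals, hence of the law.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BP}]
Regard $\R^d$ as the network defined by the hyperplanes, with $\gamma_{ij}=n_{ij}$. Condition (S) holds with $\pi$ a multiple of the sum of the distances to the hyperplanes containing $S$.

Let $\phi(t,x)$ be a regular test function with $B\phi\le0$. The singular part of its distributional Hessian is then a nonpositive matrix-valued measure. A weak solution $X$ spends no time on the hyperplanes, by the occupation times formula. Mollification and It\^o's formula show that $\phi(s,X_s)-\int^sL\phi$ is a local supermartingale.

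This property, its counterpart for $-\phi$, and conditioning are all that Step 4 above uses. For $g=g(x)$, the barriers \eqref{eq:wpm} can be taken independent of $l$. The function $\bar u$ does not depend on $l$ either. So a regular test function has $\partial_l\phi=0$ at a contact point, and its variable $l$ may be frozen. Step 4 therefore applies, and gives uniqueness in law.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} G. Barles and E. Chasseigne, \emph{On Modern Approaches of Hamilton--Jacobi Equations and Control Problems with Discontinuities}, Birkh\"auser, 2024.
\bibitem{BLT} G. Barles, O. Ley and E. Topp, Degenerate elliptic PDEs on a network with Kirchhoff conditions, arXiv:2509.12848.
\bibitem{BP} R. F. Bass and \'E. Pardoux, Uniqueness for diffusions with piecewise constant coefficients, \emph{Probab. Theory Related Fields} 76 (1987).
\bibitem{vB} J. von Below, Classical solvability of linear parabolic equations on networks, \emph{J. Differential Equations} 72 (1988).
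\bibitem{BK} M. Brin and Y. Kifer, Brownian motion, harmonic functions and hyperbolicity for Euclidean complexes, \emph{Math. Z.} 237 (2001).
\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.
\bibitem{CEF} M. C. Cerutti, L. Escauriaza and E. B. Fabes, Uniqueness for some diffusions with discontinuous coefficients, \emph{Ann. Probab.} 19 (1991).
\bibitem{CK1} C. Costantini and T. G. Kurtz, Viscosity methods giving uniqueness for martingale problems, \emph{Electron. J. Probab.} 20 (2015).
\bibitem{CK2} C. Costantini and T. G. Kurtz, Localization for constrained martingale problems and optimal conditions for uniqueness of reflecting diffusions in 2-dimensional domains, arXiv:2206.05621.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).
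\bibitem{DW} J. G. Dai and R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons, \emph{Theory Probab. Appl.} 40 (1996).
\bibitem{DM} G. Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.
\bibitem{DI} P. Dupuis and H. Ishii, On oblique derivative problems for fully nonlinear second-order elliptic PDE's on domains with corners, \emph{Hokkaido Math. J.} 20 (1991).
\bibitem{FW} M. I. Freidlin and A. D. Wentzell, Diffusion processes on an open book and the averaging principle, \emph{Stochastic Process. Appl.} 113 (2004).
\bibitem{Gao} P. Gao, The martingale problem for a differential operator with piecewise continuous coefficients, in \emph{Seminar on Stochastic Processes, 1992}, Birkh\"auser, 1993.
\bibitem{Hof} A. J. Hoffman, On approximate solutions of systems of linear inequalities, \emph{J. Research Nat. Bur. Standards} 49 (1952).
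\bibitem{IN} C. Imbert and V. D. Nguyen, Effective junction conditions for degenerate parabolic equations, \emph{Calc. Var. Partial Differential Equations} 56 (2017).
\bibitem{KST} S. Koike, A. \'Swi\k{e}ch and S. Tateyama, Weak Harnack inequality for fully nonlinear uniformly parabolic equations with unbounded ingredients and applications, arXiv:1811.07510.
\bibitem{Kur} T. G. Kurtz, Martingale problems for constrained Markov problems, in \emph{Recent Advances in Stochastic Calculus}, Springer, 1990.
\bibitem{LS} P.-L. Lions and P. Souganidis, Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions, \emph{Rend. Lincei Mat. Appl.} 28 (2017).
\bibitem{MO} M. Martinez and I. Ohavi, Well posedness of linear parabolic partial differential equations posed on a star-shaped network with local time Kirchhoff's boundary condition at the vertex, arXiv preprint, 2023.
\bibitem{MO2} M. Martinez and I. Ohavi, Martingale problem for a Walsh spider process with spinning measure selected from its own local time, arXiv:2310.19354.
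\bibitem{Oh1} I. Ohavi, Comparison principle for Walsh's spider HJB equations with non linear local time Kirchhoff's boundary transmission, arXiv:2312.01362.
\bibitem{Oh2} I. Ohavi, Stochastic scattering control of Walsh spider diffusions and nonlinear local time Kirchhoff conditions, arXiv:2501.18057.
\bibitem{RW} M. I. Reiman and R. J. Williams, A boundary property of semimartingale reflecting Brownian motions, \emph{Probab. Theory Related Fields} 77 (1988).
\bibitem{Saf} M. V. Safonov, On a weak uniqueness for some elliptic equations, \emph{Comm. Partial Differential Equations} 19 (1994).
\bibitem{Sil} L. Silvestre, On the differentiability of the solution to the Hamilton--Jacobi equation with critical fractional diffusion, \emph{Adv. Math.} 226 (2011).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem{TW} L. M. Taylor and R. J. Williams, Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant, \emph{Probab. Theory Related Fields} 96 (1993).
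\bibitem{Wang} L. Wang, On the regularity theory of fully nonlinear parabolic equations I, \emph{Comm. Pure Appl. Math.} 45 (1992).
\end{thebibliography}
\end{document}
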